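\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\vt}{\vartheta}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bka}[1]{\langle #1\rangle}
\renewcommand{\div}{\mathop{\rm div}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\curl}{\mathop{\rm curl}\nolimits}

\begin{document}

\title{Regular Discretely Self-Similar Solutions of the\\
Navier-Stokes Equations with Arbitrary Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

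{\bf Abstract}. Tsai constructed large, regular, forward discretely
self-similar solutions when the scaling factor is close to one. We give an
explicit bound for the factor, and we remove all restrictions on it for data
near a generic self-similar datum of any size.

\section{Introduction}

We study the Navier-Stokes equations in $\R^4_+=\R^3\times(0,\infty)$,
\begin{equation}\label{NS}
\partial_tu-\De u+(u\cdot\nabla)u+\nabla p=0,\qquad \div u=0,\qquad u|_{t=0}=u_0 .
\end{equation}
They are invariant under $u\mapsto u^{(r)}(x,t)=ru(rx,r^2t)$, $r>0$. A solution
or a datum is {\bf self-similar} (SS) if all these maps fix it. It is {\bf
discretely self-similar} with factor $\la>1$ ({\bf $\la$-DSS}) if the map with
$r=\la$ fixes it. All data below are divergence free, and we assume
\begin{equation}\label{u0}
|u_0(x)|\le C_*/|x|,
\end{equation}
where $C_*$ may be large.

Jia and \v Sver\'ak \cite{JS} found smooth SS solutions for all SS data that are
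H\"older continuous away from the origin. Tsai \cite[Theorem 1.1]{T} treated
$\la$-DSS data whose $C^\gamma$ norm on $1\le|x|\le2$ is at most $C_*$. For
$\la\le\la_*(\gamma,C_*)$, an unspecified number close to one, he obtained
$\la$-DSS solutions with
\begin{equation}\label{bounds}
|u(x,t)|\le\frac{K}{|x|+\sqrt t},\qquad
|u(x,t)-e^{t\De}u_0(x)|\le\frac{CK^2\sqrt t}{|x|^2+t}.
\end{equation}
He could allow any $\la$ for axisymmetric data without swirl \cite[Theorem
1.2]{T}. He also raised the problem of treating the sum of a large SS datum and
a small DSS datum with large factor.

Weak DSS solutions are now known for every $\la$, with data in $L^{3,\infty}$
\cite{BT1}, in $L^2_{loc}$ \cite{CW,BT3}, or in critical Besov spaces
\cite{BT2,AB}; see \cite{GLX} for two dimensions. The three-dimensional solutions
are not known to be regular. The best regularity theorem is due to Kang, Miura
and Tsai \cite{KMT1}, \cite[Theorem 1.8]{KMT2}. It covers every DSS local energy
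solution and rough data, but it still requires $\la$ to lie below a
data-dependent threshold near one, for which no rate is stated. For general
$\la$, pointwise decay is known in a region $|x|\ge R_0\sqrt t$ \cite{BP}.

A {\bf local-Leray solution} \cite{LR,JS} is a distributional solution of
\eqref{NS} that satisfies the local energy inequality, attains $u_0$ in
$L^2_{loc}$, and obeys, for every $R>0$,
\[
\sup_{x_0}\Big(\mathop{\rm ess\,sup}_{t<R^2}\int_{B_R(x_0)}|u|^2
+\int_0^{R^2}\!\!\!\int_{B_R(x_0)}|\nabla u|^2\Big)<\infty,\qquad
\lim_{|x_0|\to\infty}\int_0^{R^2}\!\!\!\int_{B_R(x_0)}|u|^2=0 .
\]
We call $u$ a {\bf regular solution with constant $K$} if it is smooth in
$\R^4_+$, is both a local-Leray solution and a mild solution (see \eqref{mild}),
and satisfies \eqref{bounds}. We use the $BMO^{-1}$ norm and, for $\la$-DSS data,
the {\bf scale average}:
\[
\norm b_*=\sup_{x_0,r}\Big(\frac1{r^3}\int_0^{r^2}\!\!\!\int_{B_r(x_0)}|e^{t\De}b|^2\Big)^{1/2},
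\qquad
\bar u_0=\frac1{\log\la}\int_1^\la u_0^{(r)}\,\frac{dr}r .
\]
The average is SS and satisfies \eqref{u0}. Our first theorem quantifies
\cite[Theorem 1.1]{T}.

\begin{theorem}[Existence with an explicit bound on the factor]\label{thA}
There is an absolute constant $c_0>0$ with the following property. Let $u_0$ be
$\la$-DSS and satisfy \eqref{u0}, and let $|\bar u_0(x)|\le M/|x|$ with $M\ge1$. If
\begin{equation}\label{cond}
(C_*+M^6)\log\la\le c_0,
\end{equation}
then \eqref{NS} has a $\la$-DSS regular solution with constant $K=C(M)+CC_*$.
Moreover $|u|\le CM^3/\sqrt t$.
\end{theorem}

Thus one may take $\la_*=1+cC_*^{-6}$ for $C_*\ge1$, with no continuity
assumption. If only the oscillating part of the datum is large, one may take
$\la_*=1+c(M)/C_*$.

In Tsai's theorem the datum is automatically close to an SS datum, because
$\norm{u_0-\bar u_0}_*\le CC_*\log\la$ (see \S5). Our main result is that,
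generically, this closeness suffices and the factor plays no role.

\begin{theorem}[Existence for all factors]\label{thB}
Let $a$ be an SS datum that is smooth away from the origin. There is a set
$\Sigma\subset(0,\infty)$, finite in every bounded interval, such that each
$\si\in(0,\infty)\setminus\Sigma$ admits constants $\e,K_0>0$ with the following
property. Every datum $u_0$ that satisfies \eqref{u0} for some $C_*$, and
\begin{equation}\label{close}
\norm{u_0-\si a}_*\le\e ,
\end{equation}
has a regular solution with constant $K=K_0+CC_*$. For every $\la>1$, this
solution is $\la$-DSS whenever $u_0$ is.
\end{theorem}

Neither $\Sigma$ nor $\e$ depends on $\la$, and $u_0$ need not have any symmetry.
Condition \eqref{close} holds if $|u_0-\si a|\le c\e/|x|$. The SS data that have
such a neighborhood form an open and dense set in the $C^k(S^2)$ topology, for
every $k\ge0$. Openness is clear, and for density one smooths the datum by
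averaging over rotations and then adjusts the amplitude. This answers Tsai's
question for generic SS part. The stability theorem of \cite{ADT} does not apply
here, since it concerns data in the closure of the test functions in $BMO^{-1}$.

For a prescribed factor we can drop the smoothness of $a$. We can also extend
\cite[Theorem 1.2]{T} to data with swirl and without axial symmetry.

\begin{theorem}[Existence for a prescribed factor]\label{thC}
Fix $\la>1$. Let the datum $a$ be either
\begin{itemize}
\item[(i)] SS with $|x||a(x)|$ bounded, or
\item[(ii)] $\la$-DSS, axisymmetric without swirl, and in
$C^\gamma_{loc}(\R^3\setminus\{0\})$ for some $\gamma\in(0,1)$.
\end{itemize}
Then the conclusion of Theorem \ref{thB} holds for $\la$-DSS data $u_0$ and this
$\la$, with $\Sigma,\e,K_0$ depending also on $\la$.
\end{theorem}

One would like to have regular solutions for all $\la$ and all DSS data. We do
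not prove this. The next statement shows that already the removal of the
condition $C_*\log\la\le c_0$ would settle a form of the regularity problem.

\begin{proposition}\label{prop}
Suppose that for every $L>0$ there is $F(L)$ such that each $\la$-DSS datum with
\eqref{u0}, $C_*\ge1$, $\bar u_0=0$ and $C_*\log\la\le L$ has a mild solution with
$|u|\le F(L)C_*/(|x|+\sqrt t)$. Then every smooth $\mathbb Z^3$-periodic datum $g$
with $\int_0^1g\,dx_3=0$ has a global smooth solution.
\end{proposition}

Theorem \ref{thA} gives the hypothesis for $L\le c_0/2$. The conclusion is open;
it covers the Taylor-Green vortex at every Reynolds number. (The blow-up examples
announced in 2026, see \cite{LeiRen}, use a force.) In this conditional sense the
rate $1/C_*$ is optimal. We do not claim that the power $M^6$ is optimal, and we
do not know whether $\Sigma$ can be taken empty.

Theorem \ref{thA} uses the degree argument of \cite{JS,T}, and the observation of
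\cite{T} that a short interval of regularity covers a whole period. The a priori
bound comes from a splitting in the manner of Calder\'on \cite{Cal}, with a small
critical part removed as in \cite{BT2,AB}.

For Theorem \ref{thB} we show that the linearization around some SS solution,
an operator studied in \cite{JS2}, has no eigenvalue on the imaginary axis. We
follow the analytic path of SS solutions provided by Dancer's theory
\cite{Dan,BuT}. The difficulty is that an eigenvalue $\mu$ might slide along the
axis. Then $-\mu=\bar\mu$ is an eigenvalue too, and we continue the pair
$\pm\mu$ back to zero amplitude, where no such pair exists. On the way, $-\mu$
may move far into the left half plane. We therefore continue the operator
meromorphically, using far-field expansions of the kind introduced in
\cite{Bra}.

Section 2 contains the linear estimates and Section 3 the a priori bounds.
Section 4 produces the SS solutions needed for Theorem \ref{thB}. The results
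above are proved in Section 5.

{\it Notation}. We write $\bka y=(1+|y|^2)^{1/2}$ and
$f\odot g=f\otimes g+g\otimes f$. The Helmholtz projection is $\PP$. Constants
$c,C$ are absolute unless a dependence is indicated.

%=====================================================================
\section{Stokes system}

The kernel $\Theta(x,t)$ of $e^{t\De}\PP\div$ is a derivative of the Oseen tensor,
so (see \cite[\S2]{T})
\begin{equation}\label{Oseen}
|D^l_x\Theta(x,t)|\le C_l(|x|+\sqrt t)^{-4-l},\qquad
\norm{\Theta(t)}_{L^1}\le Ct^{-1/2}.
\end{equation}
Set $\Phi f(t)=\int_0^t\Theta(t-t')*f(t')\,dt'$ and $B(f,g)=\Phi(f\odot g)$. A {\bf
mild solution} is a solution of
\begin{equation}\label{mild}
u=e^{t\De}u_0-\tfrac12B(u,u).
\end{equation}

The {\bf profiles} $U,F$ of a vector field $u$ and a tensor field $f$ are defined
by $u=t^{-1/2}U(y,s)$ and $f=t^{-1}F(y,s)$, where $y=x/\sqrt t$ and $s=\log t$. An
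SS field has an $s$-independent profile, and a $\la$-DSS field has a profile of
period $2\log\la$. The profile of $\Phi f$ is
\begin{equation}\label{conv}
\int_0^\infty k(\rho)F(s-\rho)\,d\rho,\qquad
k(\rho)F=\Theta(1-\tau)*F(\cdot/\sqrt\tau),\quad \tau=e^{-\rho}.
\end{equation}

Let $X_m$ be the space of continuous $F$ on $\R^3$ with
$\norm F_{X_m}=\sup\bka y^m|F|<\infty$. Let $X_m^0$ be the subspace on which
$\int y^\alpha F=0$ for $|\alpha|<m-3$; thus $X^0_m=X_m$ for $m<3$. Let $\X_m$ be
the space of continuous fields on $\R^4_+$ whose profiles satisfy
$\norm u_m=\sup_s\norm{U(s)}_{X_m}<\infty$, and let $\X_m^\la$ be its $\la$-DSS
subspace. These spaces are complexified when spectra are discussed. Recall that
\eqref{u0} implies $\norm{e^{t\De}u_0}_1\le CC_*$.

\begin{lemma}\label{kernel}
Let $m>0$, $m\notin\{3,4,\dots\}$. For $F\in X^0_m$,
\begin{equation}\label{kest}
\norm{k(\rho)F}_{X_m}\le C_m(1+\rho^{-1/2})e^{-m\rho/2}\norm F_{X_m}.
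\end{equation}
If $m<3$, this remains true with $|\Theta|,|F|$ in place of $\Theta,F$. For
$0\le m'<m$, the operator $k(\rho):X_m^0\to X_{m'}$ is compact and depends
continuously on $\rho>0$ in norm.
\end{lemma}

\begin{proof}
Let $\norm F_{X_m}=1$, so that $|F(x/\sqrt\tau)|\le\min(1,\tau^{m/2}|x|^{-m})$. If
$|y|\le1$ and $\tau\ge1/2$, use the $L^1$ bound in \eqref{Oseen}. Otherwise put
$r=\bka y$. Then $|D^l\Theta(y-x,1-\tau)|\le C_lr^{-4-l}$ for $|x|\le r/4$. Let $n$
be the integer part of $m-3$ if $m>3$, and $n=-1$ if $m<3$. By the moment
conditions we may subtract from $\Theta(y-x,1-\tau)$ its Taylor polynomial of
degree $n$ at $x=0$. Hence, with $C=C_m$,
\begin{multline*}
\tau^{-m/2}|k(\rho)F(y)|\le Cr^{-5-n}\int_{|x|<r/4}|x|^{n+1-m}dx
+C\sum_{l=0}^nr^{-4-l}\int_{|x|>r/4}|x|^{l-m}dx\\
+Cr^{-m}\norm{\Theta(1-\tau)}_{L^1}\le C(1-\tau)^{-1/2}r^{-m}.
\end{multline*}
This proves \eqref{kest}. For $m<3$ no cancellation was used.

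By \eqref{kest}, the region $|y|>R$ contributes $O(R^{m'-m})$ to the $X_{m'}$ norm,
locally uniformly in $\rho>0$. For $|y|\le R$ we write
$k(\rho)F(y)=\tau^{3/2}\int\Theta(y-\sqrt\tau x,1-\tau)F(x)\,dx$. This kernel is a
continuous function of $(y,\tau)$ with values in $L^1_x$. Norm continuity follows,
and so does compactness, by the Arzel\`a-Ascoli theorem.
\end{proof}

Integrating \eqref{kest} in $\rho$, and using \eqref{Oseen} with
$\int_0^t(t-t')^{-1/2}t'^{-1/2}dt'=\pi$, we get
\begin{align}
\norm{\Phi f}_m\le C\norm f_m,\qquad
\norm{B(f,g)}_m&\le C\norm f_{l}\norm g_{m-l}\qquad(m=1,2,\ \ 0\le l\le m),\label{Best}\\
\norm{B(f,g)(t)}_{L^q}&\le C\norm f_0\sup_{t'<t}\norm{g(t')}_{L^q}\qquad(1\le q\le\infty).\label{BLq}
\end{align}
Profiles in $\X_2$ are continuous in $s$ with values in $X_{3/2}$. Also, $k$ is a
limit in $L^1(\R_+;\mathcal L(X_{3/2},X_1))$ of finite sums
$\sum\varphi_j(\rho)k_j$, with $\varphi_j\in C_c^1$ and $k_j$ compact. Hence
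\begin{equation}\label{compact}
\Phi:\X_2^\la\to\X_1^\la\ \text{ is compact.}
\end{equation}

\begin{lemma}\label{small}
There is $\e_0>0$ such that every datum $b$ with $\norm b_*\le\e_0$ and
$|b|\le C_b/|x|$ has a mild solution $w$ with $\norm w_0\le C\norm b_*$ and
$\norm w_1\le CC_b$. It is $\la$-DSS if $b$ is.
\end{lemma}

\begin{proof}
Koch and Tataru \cite{KT} proved that for small $\norm b_*$ the Picard iterates
$w_n$ of \eqref{mild} satisfy $\norm{w_n}_0\le C\norm b_*$ and converge in $\X_0$ to
a mild solution. The iterates inherit the symmetries of $b$. By \eqref{Best},
$\norm{w_{n+1}}_1\le CC_b+C\e_0\norm{w_n}_1$, which gives the second bound.
\end{proof}

Bounded mild solutions are smooth after the initial time, with derivative bounds
\cite[Proposition 4.1]{KNSS}. By scaling, a mild solution $u\in\X_0$ satisfies
\begin{equation}\label{deriv}
t|\nabla u|+t^{3/2}|\partial_tu|\le C(\norm u_0).
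\end{equation}

\begin{lemma}\label{regular}
If $u_0$ satisfies \eqref{u0}, a mild solution $u\in\X_1$ is a regular solution
with constant $K=\sqrt2\norm u_1$.
\end{lemma}

\begin{proof}
The bounds \eqref{bounds} follow from \eqref{Best}. With $p=R_iR_j(u_iu_j)$, the
pair $(u,p)$ is a smooth solution, so the local energy equality holds. Since
$\norm{u\otimes u(t)}_{L^2}^2\le CK^4t^{-1/2}$, the energy estimate for the Stokes
system shows that $u-e^{t\De}u_0$ lies in $C([0,T];L^2)\cap L^2(0,T;H^1)$ for all
$T$ and vanishes at $t=0$. As $u_0$ is uniformly locally square integrable,
$e^{t\De}u_0$ has the required local energy bounds and attains $u_0$ in
$L^2_{loc}$. The decay condition follows from \eqref{bounds}.
\end{proof}

%=====================================================================
\section{A priori estimates for DSS solutions}

In this section $a$ is an SS datum with $|a|\le M/|x|$, the fields $b,w$ are as in
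Lemma \ref{small}, and $v\in\X_1$ is a real solution of
\begin{equation}\label{veq}
v+B(w,v)=e^{t\De}a-\tfrac12B(v,v).
\end{equation}
Equivalently, $u=v+w$ is a mild solution with datum $a+b$. We have
$\norm w_0\le\e_1:=C\e_0$, and we decrease the absolute constant $\e_0$ as needed.

By \eqref{Best} and \eqref{BLq}, the operator $B(w,\cdot)$ has norm at most $1/2$ on
$\X_1$, $\X_2$ and $L^\infty_tL^q_x$. Define
$Sg=\sum_{n\ge0}(-B(w,\cdot))^ne^{t\De}g$. Then
\begin{equation}\label{Sest}
\norm{Sg(t)}_{L^q}\le2\norm g_{L^q},\qquad\norm{Sa}_1\le CM .
\end{equation}
The difference $\zeta=v-Sa$ satisfies
\begin{equation}\label{zeq}
\zeta+B(w,\zeta)=-\tfrac12B(v,v).
\end{equation}
Thus $\zeta\in\X_2$, and $N=\sup_{t>0}t^{-1/4}\norm{\zeta(t)}_{L^2}$ is finite.

\begin{lemma}[Energy estimate]\label{energy}
We have $N\le CM^{3/2}$. In particular $v=0$ if $a=0$. Moreover, there is
$t_1\in[\frac12,1]$ such that $u(t_1)$ is the sum of a field with $L^6$ norm at
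most $CM^{3/2}$ and a field with $L^\infty$ norm at most $C$.
\end{lemma}

\begin{proof}
Since $\div a=0$ and $x\cdot\nabla a=-a$, we have $a=\curl(a\times x)$. Let $\chi$ be
smooth, equal to $0$ on $B_1$ and to $1$ outside $B_2$. Put
$a_1=\curl(\chi(x/M)\,a\times x)$ and $a_2=a-a_1$. Both are divergence free and
bounded by $CM/|x|$. They are supported in $|x|\ge M$ and $|x|\le2M$,
respectively. By \eqref{Sest}, with $h=Sa_1$,
\[
\norm{h(t)}_{L^\infty}\le C,\qquad
\norm{h(t)}_{L^4}^4+\norm{Sa_2(t)}_{L^2}^2\le CM^3 .
\]
The field $z=v-h=\zeta+Sa_2$ solves $z=e^{t\De}a_2-\Phi G$, where
\[
G=z\otimes z+(h+w)\odot z+h\otimes h .
\]
On $[t_0,1]$, $0<t_0\le\frac12$, the field $z$ is bounded in $L^2\cap L^\infty$ and
$G$ is bounded in $L^2$. So the energy identity holds there. The term
$z\otimes z$ drops out of it, and for small $\e_1$ we obtain
\begin{equation}\label{en}
\frac d{dt}\norm z_{L^2}^2+\norm{\nabla z}_{L^2}^2
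\le\norm{G-z\otimes z}_{L^2}^2\le\Big(C+\frac1{4t}\Big)\norm z_{L^2}^2+CM^3 .
\end{equation}
Now $\norm{z(t_0)}_{L^2}^2\le2t_0^{1/2}N^2+CM^3$. Gronwall's inequality gives
\[
\norm{\zeta(1)}_{L^2}^2\le Ct_0^{1/4}N^2+Ct_0^{-1/4}M^3 .
\]
Each rescaled pair $(v^{(r)},w^{(r)})$ satisfies the same hypotheses, with the same
$a$ and $N$. Hence the right side also bounds $N^2$. Choosing a small absolute
$t_0$ gives $N^2\le CM^3$. If $a=0$, let $M\to0$.

Finally, \eqref{en} now gives $\int_{1/2}^1\norm{\nabla z}^2_{L^2}dt\le CM^3$. Choose
$t_1$ with $\norm{z(t_1)}_{L^6}\le CM^{3/2}$, and write $u=z+(h+w)$.
\end{proof}

\begin{lemma}[A priori estimates for an explicit range of factors]\label{apriori}
There is $c_1>0$ such that, if $M\ge1$, $v$ and $w$ are $\la$-DSS, and
$M^6\log\la\le c_1$, then
\[
\norm u_0\le CM^3,\qquad\norm v_1\le C(M).
\]
\end{lemma}

\begin{proof}
{\it Step 1: boundedness.} Let
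$n(\theta)=\sup_{0<\theta'\le\theta}\theta'^{1/4}\norm{u(t_1+\theta')}_{L^\infty}$.
This function is continuous and tends to $0$ as $\theta\to0$. Duhamel's formula
from time $t_1$ and Lemma \ref{energy} give
\[
n(\theta)\le CM^{3/2}+C\theta^{1/4}n(\theta)^2\qquad(0<\theta\le1).
\]
By continuity, $n(\theta_0)\le CM^{3/2}$ for $\theta_0=cM^{-6}$. Thus
$|u|\le CM^3$ for $t\in[t_1+\theta_0/2,t_1+\theta_0]$. The ratio of these endpoints
is at least $1+\theta_0/3$, which exceeds $\la^2$ if $c_1$ is small. Hence
$\norm u_0\le CM^3$. We may also assume $\la\le2$.

{\it Step 2: smallness in the far field.} We claim that for each $\eta>0$ there is
$R=R(M,\eta)$ such that $\sqrt t\,|v|\le\eta$ for $|x|\ge R\sqrt t$. If not, then
after rescaling there are solutions $v_n$ as in the lemma and points
$|x_n|\to\infty$ with $|v_n(x_n,1)|>\eta$. Replacing the factors by suitable
powers, we may assume that $v_n,w_n$ are $\la_n$-DSS with $2\le\la_n\le4$.

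By Step 1 and \eqref{deriv}, applied to $u_n$ and $w_n$, a subsequence of
$v_n(\cdot+x_n,\cdot)$ converges locally uniformly in $\R^4_+$ to a field $\bar v$.
It satisfies $|\bar v(0,1)|\ge\eta$ and
\begin{equation}\label{vbar}
t^{1/2}|\bar v|+t|\nabla\bar v|+t^{3/2}|\partial_t\bar v|\le C(M).
\end{equation}
By \eqref{Sest}, $\zeta_n(\cdot+x_n,\cdot)$ has the same limit. In particular
$\norm{\bar v(t)}_{L^2}\le CM^{3/2}t^{1/4}$.

The measure $|\zeta_n|^2t^{-3/2}dx\,dt$ is invariant under
$(x,t)\mapsto(\la_nx,\la_n^2t)$. Its mass on the fundamental domain
$\{1\le t<\la_n^2\}$ is at most $CM^3$. The set
$\{\frac34|x_n|\le|x|<\frac34\la_n|x_n|\}$ is another fundamental domain, and it
contains $B_{|x_n|/4}(x_n)\times(0,\infty)$. By Fatou's lemma,
$\iint|\bar v|^2t^{-3/2}dx\,dt<\infty$. By \eqref{vbar}, a point where
$\sqrt t\,|\bar v|\ge\delta$ has a parabolic neighborhood of size $c(M,\delta)\sqrt t$
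that contributes at least $c(M,\delta)$ to this integral. Therefore
\begin{equation}\label{vanish}
\sqrt t\,\norm{\bar v(t)}_{L^\infty}\to0\qquad(t\to0).
\end{equation}

Next, \eqref{zeq}, \eqref{Sest} and Lemma \ref{kernel} give
\[
|\zeta_n(t)|\le C\int_0^t|\Theta(t-t')|*\big[(|\zeta_n|+\e_1t'^{-1/2})|\zeta_n|\big](t')\,dt'
+\frac{CM^2\sqrt t}{|x|^2+t}.
\]
For fixed $t$, the times $t'<\delta$ contribute $O(\delta^{3/4})$ uniformly in $n$,
by the Cauchy-Schwarz inequality and the bound on $N$. So we may translate by
$x_n$ and pass to the limit, and the last term disappears. Taking $L^2$ norms,
\[
\norm{\bar v(t)}_{L^2}\le C\int_0^t(t-t')^{-1/2}
\big(\norm{\bar v(t')}_{L^\infty}+\e_1t'^{-1/2}\big)\norm{\bar v(t')}_{L^2}\,dt' .
\]
By \eqref{vanish} and the smallness of $\e_1$, $\bar v=0$ for small $t$. By
Gronwall's inequality $\bar v\equiv0$, a contradiction.

{\it Step 3: decay.} By Steps 1 and 2,
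$\norm{v\otimes v}_1\le\eta\norm v_1+CM^6\bka R$. Then \eqref{veq} and \eqref{Best}
give $\norm v_1\le CM+C(\e_1+\eta)\norm v_1+CM^6\bka R$. A small absolute $\eta$
completes the proof.
\end{proof}

With $w=0$, the lemma bounds all SS solutions in $\X_1$, since they are $\la$-DSS
for every $\la$.

%=====================================================================
\section{Hyperbolicity of SS solutions with generic amplitude}

Let $\hat k(\mu)=\int_0^\infty e^{-\mu\rho}k(\rho)\,d\rho$. By Lemma \ref{kernel},
for $\Re\mu>-1$ this operator is bounded on $X_2$, and it is a holomorphic family
of compact operators from $X_2$ to $X_1$. By the Riemann-Lebesgue lemma,
\begin{equation}\label{RL}
\norm{\hat k(\mu)}_{X_2\to X_1}\to0\qquad(|\mu|\to\infty,\ \Re\mu\ge-\tfrac12).
\end{equation}
The profile $V\in X_1$ of an SS mild solution with datum $\si a$ solves
\begin{equation}\label{Veq}
V=\si e^\De a-\tfrac12\hat k(0)(V\odot V).
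\end{equation}
Define
\[
T(V,\mu)\phi=\phi+\hat k(\mu)(V\odot\phi).
\]
Its kernel consists of those $\phi$ for which $t^{\mu-1/2}\phi(x/\sqrt t)$ is a mild
solution of the linearized equations with zero datum. We call a real solution $V$
{\bf hyperbolic} if $T(V,\mu)$ is invertible on $X_1$ for all $\mu\in i\R$.

\begin{proposition}\label{hyp}
Let $a$ be an SS datum that is smooth away from the origin. Then \eqref{Veq} has a
hyperbolic solution for all $\si>0$ outside a set that is finite in every bounded
interval.
\end{proposition}

The proof needs two lemmas.

\begin{lemma}\label{path}
Let $Y$ be a real Banach space, let $A\in Y$, and let $Q:Y\times Y\to Y$ be bilinear
and map bounded sets to precompact sets. Suppose that the solutions of
$V=\si A-Q(V,V)$ are bounded for $\si$ in bounded subsets of $[0,\infty)$, and that
$V=0$ is the only solution for $\si=0$. Then there is a continuous path of
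solutions $(\si(\vt),V(\vt))$, $\vt\ge0$, starting at $(0,0)$, with $\si(\vt)>0$ for
$\vt>0$ and $\si(\vt)\to\infty$. Near each $\vt>0$ it is real analytic after a
continuous injective change of parameter.
\end{lemma}

\begin{proof}
We use the following theorem \cite[Theorem 9.1.1]{BuT}. Let $\mathcal F(\kappa,x)$ be
real analytic, with $\mathcal F(\kappa,0)=0$. Assume that $\partial_x\mathcal F$ is
Fredholm of index zero at the zeros of $\mathcal F$, and that closed bounded sets of
zeros are compact. Assume that $(0,0)$ is a transversal bifurcation point from a
simple eigenvalue, and that $\kappa$ is not constant on the local branch. Then a
local half-branch extends to a continuous path of zeros on $[0,\infty)$, with local
analytic reparametrizations. The path either tends to infinity or is a closed loop
through $(0,0)$. If it passes twice through a point where $\partial_x\mathcal F$ is
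invertible, it is a loop, and the two parameters differ by a multiple of its
period.

Take $x=(\si,V)$ and $\mathcal F(\kappa,x)=(\si(\kappa-\si),\,V-\si A+Q(V,V))$. At
$(0,0)$ the kernel of $\partial_x\mathcal F$ is spanned by $(1,A)$, the range is
$\{0\}\times Y$, and $\partial_\kappa\partial_x\mathcal F(1,A)=(1,0)$. So the theorem
applies. The zeros with $x\ne0$ are the solutions of our equation with
$\kappa=\si\ne0$. Follow the half-branch with $\si>0$, on which
$\partial_x\mathcal F$ is invertible for small $\si$.

Suppose $\si(\vt)$ returns to $0$, for the first time at $\vt_1$. Then
$V(\vt_1)=0$. By local uniqueness near $(0,0)$, for $\vt\uparrow\vt_1$ the path
repeats its values at parameters $\vt'\downarrow0$. The differences $\vt-\vt'$ are
less than $\vt_1$ and tend to $\vt_1$, so they cannot all be multiples of one
period. Thus $\si$ stays positive, the path tends to infinity, and the a priori
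bound forces $\si\to\infty$.
\end{proof}

The second lemma continues $T(V,\mu)$ to the left. Let
$\mathcal P=\{-1,-\frac32,-2,\dots\}$.

\begin{lemma}\label{mero}
Let $a$ be as in Proposition \ref{hyp}. There are Banach spaces $Y_m$,
$m=\frac32,\frac52,\dots$, containing $e^\De a$, with continuous inclusions
$X_m\subset Y_m\subset X_1$ and $Y_{m+1}\subset Y_m$, such that:
\begin{itemize}
\item[(i)] For $\Re\mu>-1$, the map $(V,\phi)\mapsto\hat k(\mu)(V\odot\phi)$ is bounded
from $Y_m\times Y_m$ to $Y_{m+1}$.
\item[(ii)] As a bilinear map into $Y_m$, it is the sum of two terms. The first is
holomorphic for $\Re\mu>-\frac{m+1}2$ and compact in $\phi$. The second is rational
in $\mu$, has poles only in $\mathcal P$, and takes values in a fixed
finite-dimensional space.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda=y\cdot\nabla$. For an integer $j\ge1$, let $\HH_j$ consist of the
distributions on $\R^3$ that are smooth away from $0$ and annihilated by some power
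of $\Lambda+j$. We recall the standard properties of these homogeneous
distributions and their logarithmic companions (cf.\ \cite[\S3.2, \S7.1]{Hor}).
\begin{itemize}
\item[(a)] Away from $0$, an element of $\HH_j$ is a finite sum of terms
$|y|^{-j}(\log|y|)^lg(y/|y|)$ with $g$ smooth. Hadamard's finite part extends every
such sum to an element of $\HH_j$. Also $\partial^\alpha\delta\in\HH_{3+|\alpha|}$.
\item[(b)] The Fourier transforms of elements of $\HH_j$ are the locally integrable
sums of the same form with $|\xi|^{j-3}$ in place of $|y|^{-j}$. Hence
$\PP\div\HH_j\subset\HH_{j+1}$.
\item[(c)] For $H\in\HH_j$, the function $e^\De H$ is smooth. By Taylor's formula it
has the asymptotic expansion $\sum_n\De^nH/n!$ at infinity, where
$\De^nH\in\HH_{j+2n}$.
\end{itemize}
Let $H\in\HH_i$ and $H'\in\HH_{i'}$. By (a) and (c), we can choose successively
$P_j(H,H')\in\HH_j$, $j\ge i+i'$, matching one order of the expansion at a time, so
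that
\begin{equation}\label{prod}
e^\De H\otimes e^\De H'-\sum_{j<m}e^\De P_j(H,H')\in X_m
\quad\text{for every noninteger }m>0 .
\end{equation}

We define finite-dimensional $\Lambda$-invariant spaces of vectors
$E_j\subset\HH_j$ and of matrices $G_j\subset\HH_j$ by induction. Let
$E_1=\mathbb Ca$, $G_1=0$ and $E_{j+1}=\PP\div G_j$. For $j\ge2$, let $G_j$ be the
smallest $\Lambda$-invariant space that contains
\begin{itemize}
\item the $P_j(H,H')$, with $H,H'$ in fixed bases of $E_i,E_{i'}$ and $i+i'\le j$;
\item the constant matrices times $\partial^\alpha\delta$, for $|\alpha|=j-3$.
\end{itemize}
Put
\[
Y_m=X_m+\sum_{j<m}e^\De E_j ,
\]
normed as the direct sum of $X_m$ and a finite-dimensional complement. The stated
inclusions hold by (c).

The Gaussian derivatives $e^\De\partial^\alpha\delta$, $|\alpha|<m-2$, can be used to
cancel all the moments that define $X^0_{m+1}$. Together with \eqref{prod} and
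$X_m\cdot X_1\subset X_{m+1}$, this shows that $\odot$ is bounded from
$Y_m\times Y_m$ to $X^0_{m+1}\oplus G$, for a finite-dimensional subspace $G$ of
$\sum_{j<m+1}e^\De G_j$.

On $X^0_{m+1}$, Lemma \ref{kernel} shows that $\hat k(\mu)$ is holomorphic for
$\Re\mu>-\frac{m+1}2$, bounded into $X_{m+1}$, and compact into $X_m$. For
$H\in G_j$, scaling gives
$(e^\De H)(\cdot/\sqrt\tau)=e^{\tau\De}e^{\rho\Lambda/2}H$. Hence
$k(\rho)e^\De H=e^\De\PP\div e^{\rho\Lambda/2}H$, and
\[
\hat k(\mu)e^\De H=e^\De\PP\div(\mu-\tfrac12\Lambda)^{-1}H .
\]
Since $\Lambda+j$ is nilpotent on $G_j$, the right side is rational in $\mu$, with its
only pole at $-j/2\in\mathcal P$. Its values lie in $e^\De E_{j+1}\subset Y_{m+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hyp}]
By Lemmas \ref{energy} and \ref{apriori} with $w=0$, Lemma \ref{path} applies to
\eqref{Veq} in the real space $X_1$. Fix $\vt_1>0$. We show that $V(\vt)$ is
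hyperbolic for all but finitely many $\vt\in[0,\vt_1]$. This suffices, because
$\si(\vt)$ is continuous, starts at $0$, and tends to infinity.

{\it Step 1: choice of the space.} By \eqref{RL}, there is $\beta$ such that
$T(V,\mu)$ is invertible on $X_1$ whenever $\Re\mu\ge-\frac12$, $|\mu|\ge\beta$, and
$V$ lies in a complex neighborhood of $V([0,\vt_1])$. Fix a half-integer
$m>2\beta+1$.

Near any $\vt_0\in(0,\vt_1]$, the reparametrized path extends to a holomorphic
family of solutions $(\si_\xi,V_\xi)$ on a disc about $\xi=0$. By \eqref{Veq},
$V_\xi$ is holomorphic with values in $Y_{3/2}$. Applying Lemma \ref{mero}(i)
repeatedly in \eqref{Veq}, it is holomorphic with values in $Y_m$.

Call $\mu\notin\mathcal P$, $\Re\mu>-\frac{m+1}2$, {\it singular} for $V$ if the
continued operator $T(V,\mu)$ is not invertible on $Y_m$. For $\Re\mu>-1$ this is
equivalent to noninvertibility on $X_1$. Indeed, both operators are compact
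perturbations of the identity, and a null vector in $X_1$ lies in
$X_2\subset Y_{3/2}$, hence in $Y_m$ by the same iteration.

Call $V$ {\it paired} if, for some $\mu$, both $\mu$ and $-\mu$ are singular for $V$.
If a real $V$ is not hyperbolic, then it is paired, since $-\mu=\bar\mu$ on the
imaginary axis. If $V$ is small in $X_1$, then it is not paired, since no $\mu$ with
$\Re\mu\ge0$ is singular.

{\it Step 2: local determinants.} Let $\Re\mu_*>-\frac{m+1}2$; we allow
$\mu_*\in\mathcal P$. Near $(\xi,\mu)=(0,\mu_*)$, Lemma \ref{mero}(ii) lets us write
$T(V_\xi,\mu)=J+D$, where $J$ is holomorphic and invertible, and $D$ has its range
in a fixed finite-dimensional space $E$ and at most a pole at $\mu=\mu_*$. To see
this, add a constant operator of finite rank to make the holomorphic part
invertible at $(0,\mu_*)$, and subtract it from the other part.

Since $T=(I+DJ^{-1})J$, the operator $T$ is invertible exactly when
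$\det(I+DJ^{-1})|_E\ne0$. Multiplying by a power of $\mu-\mu_*$ if $\mu_*\in\mathcal P$,
we obtain a holomorphic function $d(\xi,\mu)$ whose zeros with $\mu\notin\mathcal P$
are precisely the singular points.

{\it Step 3: a dichotomy.} By \eqref{RL} and the analytic Fredholm theorem, the
singular points of $V_0$ in $\Re\mu>-\frac12$ are isolated. Finitely many lie in
$\Re\mu\ge0$, and these have $|\mu|<\beta$. For small $\xi$, every singular point of
$V_\xi$ in $\Re\mu\ge0$ is close to one of them. Apply the Weierstrass preparation
theorem and Puiseux's theorem to the corresponding determinants. We get an integer
$q\ge1$ and finitely many holomorphic functions $\nu_l(\eta)$ near $\eta=0$, with
$|\nu_l|<\beta$, such that for $\xi=\eta^q$:
\begin{itemize}
\item every $\nu_l(\eta)$ is singular for $V_\xi$;
\item every singular point of $V_\xi$ in $\Re\mu\ge0$ is one of the $\nu_l(\eta)$.
\end{itemize}
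Discard those $l$ for which $-\nu_l$ is a constant in $\mathcal P$; they cannot
produce a pair. For the others, $-\nu_l(\eta)\notin\mathcal P$ for small $\eta\ne0$.
Let $d_l$ be the determinant of Step 2 at $\mu_*=-\nu_l(0)$. One member of any pair
$\pm\mu$ has nonnegative real part. So for small $\eta\ne0$,
\[
V_{\eta^q}\text{ is paired}\iff\prod_ld_l\big(\eta^q,-\nu_l(\eta)\big)=0 .
\]
The product is holomorphic in $\eta$. Hence, on a punctured neighborhood of
$\vt_0$, either all $V(\vt)$ are paired or none is.

Which alternative holds is a locally constant function of $\vt_0$. Near $\vt=0$ it is
the second, by Step 1. So the second holds throughout $[0,\vt_1]$, and only finitely
many $V(\vt)$ are paired.
\end{proof}

%=====================================================================
\section{Existence of large DSS solutions}

\begin{proof}[Proof of Theorem \ref{thA}]
Put $a=\bar u_0$, $b=u_0-a$ and $\ell=\log\la$. Define
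\[
g=\frac1\ell\int_0^\ell\rho\,u_0^{(e^\rho)}\,d\rho,\qquad\text{so that}\quad
|g|\le\frac{C_*\ell}{|x|}.
\]
Since $\partial_\rho u_0^{(e^\rho)}=(1+x\cdot\nabla)u_0^{(e^\rho)}$, integration by parts
gives
\[
b=(1+x\cdot\nabla)g=\partial_j(x_jg)-2g .
\]
The standard bounds $\norm{\partial_jf}_*\le C\norm f_{L^\infty}$ and
$\norm g_*\le C\norm{|x|g}_{L^\infty}$ yield $\norm b_*\le CC_*\log\la$. For small
$c_0$, condition \eqref{cond} therefore implies $\norm b_*\le\e_0$ and
$M^6\log\la\le c_1$. Let $w$ be the $\la$-DSS solution of Lemma \ref{small}; it has
$\norm w_1\le CC_*$.

For $\si\in[0,1]$, consider in $\X_1^\la$ the fixed point problem
\[
v=(I+B(w,\cdot))^{-1}\big[\si e^{t\De}a-\tfrac12B(v,v)\big].
\]
The map on the right is continuous and, by \eqref{compact}, compact. Its fixed
points are bounded by Lemma \ref{apriori}. For $\si=0$ the only fixed point is $0$,
by Lemma \ref{energy}, and the derivative of the map vanishes there. So the
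Leray-Schauder degree on a large ball is $1$, and there is a fixed point $v$ for
$\si=1$. Lemmas \ref{apriori} and \ref{regular} show that $u=v+w$ has the stated
properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Let $\Sigma$ be the exceptional set of Proposition \ref{hyp}. For $\si\notin\Sigma$, let
$v_*$ be an SS solution with datum $\si a$ and hyperbolic profile $V$. We first show
that $I+\mathcal L$ is invertible on $\X_1$, where $\mathcal L=B(v_*,\cdot)$. The argument
is that of the operator-valued Wiener lemma \cite{BoP}.

By \eqref{conv}, $\mathcal L$ acts on profiles in $C_b(\R;X_1)$ by convolution with
$\kappa(\rho)=1_{\rho>0}\,k(\rho)(V\odot\cdot)$. By Lemma \ref{kernel},
$\kappa\in L^1(\R;\mathcal L(X_1))$, and $\kappa$ decays exponentially. So its Fourier
transform is smooth, and $I+\hat\kappa(\omega)=T(V,i\omega)$ is invertible for all real
$\omega$.

Choose an approximate identity $\varphi$ with $\hat\varphi\in C_c^\infty$ such that
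$\kappa_1=\kappa-\varphi*\kappa$ has $L^1$ norm less than $1$. By a Neumann series,
$(I+\hat\kappa_1)^{-1}-I$ is the Fourier transform of an $L^1$ function. So is
$(I+\hat\kappa)^{-1}-(I+\hat\kappa_1)^{-1}$, which is smooth and compactly supported.
Hence $I+\mathcal L$ is invertible on $C_b(\R;X_1)$. Since $\mathcal L$ maps $\X_1$ into
$\X_2\subset C_b(\R;X_1)$, it follows that $I+\mathcal L$ is invertible on $\X_1$, with
inverse $I-(I+\mathcal L)^{-1}\mathcal L$.

Now let $b=u_0-\si a$, with $\e\le\e_0$ in \eqref{close}, and let $w$ be given by Lemma
\ref{small}. The field $u=v_*+w+z$ is a mild solution with datum $u_0$ if
\begin{equation}\label{fix}
z=-(I+\mathcal L)^{-1}\big[\tfrac12B(z,z)+B(w,v_*+z)\big].
\end{equation}
By \eqref{Best}, the bracket has $\X_1$ norm at most
$C\norm z_1^2+C\e(\norm{v_*}_1+\norm z_1)$, and the corresponding bound holds for
differences. So for small $\e$, depending only on $v_*$, the right side of
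\eqref{fix} is a contraction on a ball of radius $C(v_*)\e$ in $\X_1$. Its fixed
point gives $u$, and Lemma \ref{regular} shows that $u$ is regular with constant
$K_0+CC_*$.

If $u_0$ is $\la$-DSS, so is $w$. Then $z^{(\la)}$ is a fixed point in the same ball,
and hence $z^{(\la)}=z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Let $Y$ be the closed subspace of $\X_1^\la$ consisting of SS fields in case (i), and
of axisymmetric fields without swirl in case (ii). The latter are the fields that
commute with all orthogonal maps fixing the $x_3$-axis pointwise. So $B$ preserves
$Y$ in both cases.

We apply Lemma \ref{path} to $v=\si e^{t\De}a-\frac12B(v,v)$ in $Y$. Compactness is
\eqref{compact}, and uniqueness for $\si=0$ is Lemma \ref{energy}. In case (i) the a
priori bound is Lemma \ref{apriori}. In case (ii) it follows from Lemma \ref{regular}
and \cite[Lemma 3.2]{T}. That lemma bounds $\norm v_1$, for $\la$-DSS local-Leray
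solutions that are axisymmetric without swirl, in terms of $\la$, $\gamma$ and the
$C^\gamma$ norm of the datum on $1\le|x|\le\la$.

Along the resulting path, consider $I+B(v(\vt),\cdot)$ on the whole space $\X_1^\la$. It
is a compact perturbation of the identity, it is locally analytic after
reparametrization, and it is invertible for small $\vt$. By the analytic Fredholm
theorem, on a punctured neighborhood of each $\vt$ it is invertible either
everywhere or nowhere. As at the end of \S4, it is therefore invertible except at
isolated values of $\vt$. Let $\Sigma$ be the set of the corresponding amplitudes. For
$\si\notin\Sigma$, solve \eqref{fix} in $\X_1^\la$ as before.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Write $g=\curl\Psi$, where $\Psi=(-\De)^{-1}\curl g$ is periodic and has zero mean in
$x_3$. Let $\chi$ be homogeneous of degree $0$, smooth away from the origin, supported
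in $\{x_3\ge|x|/2\}$, and equal to $1$ near $e_3$. Define
\[
u_{0,n}=\curl\Big[\chi(x)\,\Psi\Big(\frac{nx_1}{x_3},\frac{nx_2}{x_3},n\log x_3\Big)\Big].
\]
This datum is DSS with $\log\la=1/n$, its scale average is zero, and it satisfies
\eqref{u0} with $C_*=Ln$ for some $L=L(g)\ge1$. Let $u_n$ be the solution given by the
hypothesis, and set $u^n(x,t)=n^{-1}u_n(e_3+x/n,t/n^2)$. Then $u^n$ is a mild solution
with
\[
|u^n(x,t)|\le\frac{F(L)Ln}{|x+ne_3|},
\]
and its datum converges to $g$ locally uniformly.

For $|x|\le R/2$ and $n\ge2R$, this bound and \eqref{Oseen} show that the region
$|x'|>R$ contributes at most $C(g)t/R$ to $B(u^n,u^n)(x,t)$. The contribution of
$|x'|\le R$, where $u^n$ is uniformly bounded, is equicontinuous. So a subsequence
converges locally uniformly to a mild solution on $\R^4_+$ with datum $g$, bounded by
$F(L)L$. Bounded mild solutions are unique and smooth, so this one is the desired
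global periodic solution.
\end{proof}

%=====================================================================
\end{document}
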